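\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title{The Highest Threshold of Parametric Oscillatory Instability\\
in LIGO Interferometer with Passive Recycling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find how far passive recycling optics can raise the threshold of parametric oscillatory instability in LIGO interferometer. Stability is required for all elastic modes of both mirrors of the arm and for all detunings of the Stokes and anti-Stokes modes. The best threshold depends on a single parameter $g$, fixed by the input mirror transmittance, the distance to the recycling optics and the lowest elastic frequency. We obtain it exactly for $g\le 0.234$ and for $g\ge 7$, and within a factor of $1.62$ in between. In natural units it never exceeds $(1+\sqrt5)/2$. One additional mirror, acting only on the higher transverse modes, comes within a factor of $\pi$ of the optimum. In an idealized model with LIGO-II parameters it raises the worst-case threshold of the power recycled interferometer $2.7\times10^4$ times. We also prove that, for given non-degenerate arms, no passive recycling can make the anti-Stokes modes compensate the Stokes modes at all elastic frequencies.
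\end{abstract}
\maketitle

\section{Introduction}

The power $W$ circulating in the Fabry-Perot (FP) arms of a gravitational wave antenna is limited by parametric oscillatory instability. An elastic mode of a mirror scatters the main optical mode into a Stokes mode, and the beat of the two fields drives the mirror further. The effect was predicted in \cite{bsv1} and has been observed in Advanced LIGO \cite{obs}.

It is convenient to measure the power by the dimensionless parameter
\begin{equation}\label{w}
w=\frac{2kW\,Q_m\Lambda}{m c\,\omega_m^2}.
\end{equation}
Here $k=\omega_0/c$ is the optical wave number, $m$ is the mirror mass, and $\omega_m$, $Q_m$, $\Lambda$ are the frequency, quality factor and overlapping factor of the elastic mode. Braginsky, Strigin and Vyatchanin \cite{bsv2} showed that the power recycled interferometer is unstable if
\begin{equation}\label{old}
w>\frac{T/4}{1+2/T_{pr}}\quad\text{(ultimate resonance)},\qquad
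w>\frac T2\quad\text{(partial resonance)},
\end{equation}
where $T$ and $T_{pr}$ are the transmittances of the input and power recycling mirrors. They stressed that the detunings cannot be predicted with the necessary accuracy. They also argued that the compensation by anti-Stokes modes, found in \cite{kells}, is unlikely to be complete.

The analysis was later extended to signal recycling \cite{gsv} and to different arms \cite{sv}. Evans, Barsotti and Fritschel \cite{ebf} gave a method for calculating the parametric gain in any given interferometer and estimated the worst case by Monte Carlo trials. Coupled and recycling cavities were shown to change the gain strongly \cite{miao,green}, although a tuning that helps one elastic mode may harm another \cite{green}. Other remedies include acoustic dampers \cite{amd}, mirror shapes that increase the diffraction losses of the Stokes modes \cite{matsko}, and optical feedback \cite{zhang}. Feedback has recently reduced the gain of one mode in Advanced LIGO by two orders of magnitude \cite{pan}.

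These works evaluate particular schemes. To our knowledge, the best threshold over all passive recycling schemes has not been determined, and this is the problem we address. We borrow two ideas: resonant sideband extraction \cite{mizuno}, which we apply to the Stokes modes instead of the signal, and the integral constraints of Bode and Fano \cite{bode,fano} (see \cite{churilov} for a recent use in optics).

In section \ref{s2} we obtain the condition of stability for arbitrary detunings. In section \ref{s3} we describe the scheme with one additional mirror, and in section \ref{s4} we find the optimum. Section \ref{s5} treats arms whose parameters are known exactly.

\section{Stability for arbitrary detunings}\label{s2}

We use the following model.
\begin{itemize}
\item Both mirrors of the arm are elastic, and all other elements are rigid. The elastic modes are considered one at a time. They have $Q_m\gg1$ and frequencies $\omega_m\ge\omega_l$, where $\omega_l$ is the lowest elastic frequency. The input mirror is a thin reflector with amplitude reflectivity $r=\sqrt{1-T}$.
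\item The interferometer is tuned to resonance for the main mode, which has no losses in the arm. Its power $W$ is constant.
\item An elastic mode scatters light into the transverse mode $n$ with the overlapping factor $\Lambda_n=(\int f_0f_nu_z\,d\vec r_\perp)^2$. The real optical profiles $f_n$ are orthonormal, and $\int|\vec u|^2dV=V$. We put $\Lambda=\sum_{n\ne0}\Lambda_n$.
\item Everything behind the input mirror, including the beam splitter and the second arm, is called the \emph{recycling optics}. It is linear, time independent and passive, with nonzero (possibly very small) losses. It may treat each transverse mode differently, but does not mix them. Its nearest back-reflecting element is at a distance of at least $l$ from the input mirror.
\end{itemize}

Let the slow amplitudes vary as $e^{pt}$, so that $p=-i\Omega$ corresponds to the optical frequency $\omega_0+\Omega$. A round trip in the arm of length $L$ multiplies the mode $n$ by $E=e^{i\theta-p\tau}$, where $\tau=2L/c$ and $\theta$ is its phase relative to the main mode. Diffraction losses reduce $|E|$. Let $F(p)$ be the reflection coefficient, seen from inside the arm, of the input mirror together with the recycling optics. The parametric gain is (see Appendix \ref{aA})
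\begin{equation}\label{R}
{\cal R}=w\sum_{n\ne0}\frac{\Lambda_n}{\Lambda}\,\big[P_n(-\omega_m)-P_n(\omega_m)\big],\qquad P_n(\Omega)=\Rea H_n(-i\Omega),
\end{equation}
\begin{equation}\label{H}
H^{\rm end}=\frac{1+EF}{1-EF},\qquad
H^{\rm in}=\beta\,\frac{(1+E)(1+F)}{2(1-EF)},\qquad \beta=\frac{4r^2}{(1+r)^2}\simeq1,
\end{equation}
for the end and input mirrors respectively. As usual, the instability condition is ${\cal R}>1$. The two terms in (\ref{R}) are the Stokes and anti-Stokes contributions. For $n=0$ they cancel, as in \cite{kells}. For the end mirror, (\ref{R}) is the known gain \cite{ebf,green}. For the input mirror it also includes the light on the outer side, which matters when $F$ is far from unity.

The recycling optics cannot respond earlier than $\tau_l=2l/c$. This introduces the rate
\begin{equation}\label{gamma}
\gamma=\frac{\ln(1/r)}{\tau_l}\simeq\frac{cT}{4l},\qquad g=\frac{\gamma}{\omega_l}.
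\end{equation}
Except in section \ref{s3}, we work in the usual limit of a short recycling cavity: $T\to0$ and $\Omega\tau_l\to0$ at fixed $\gamma$. Then $\beta=1$, and the possible recycling optics are described by (Appendix \ref{aA})
\begin{equation}\label{Z}
Z(p)\equiv\frac{1+F}{1-F}=\frac p\gamma+Z_1(p),
\end{equation}
where $Z_1$ is any function that is analytic and has $\Rea Z_1\ge0$ for $\Rea p>0$.

Let a given function $w(\Omega)$ bound the parameter (\ref{w}) for the elastic modes of frequency $\Omega$. We call stability \emph{guaranteed} if ${\cal R}\le1$ for every mode of either mirror that obeys this bound, for all $\theta$ and $L$, with the recycling optics fixed. The round trip phases $\theta\mp\omega_m\tau$ are then arbitrary. In other words, the Stokes and anti-Stokes detunings are independent unknown quantities.

Let us introduce
\begin{equation}\label{KM}
K=\frac{1+|F|}{1-|F|},\qquad M=\frac{1}{\Rea(1/Z)}=\frac{|1+F|^2}{1-|F|^2},\qquad \frac1K\le M\le K.
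\end{equation}
For $|E|\le1$ the value $P^{\rm end}=(1-|EF|^2)/|1-EF|^2$ lies in $[1/K,K]$. Since
\[
\frac{\beta}{H^{\rm in}}=\frac{1-E}{1+E}+\frac1Z
\]
and the first term has a non-negative real part, $P^{\rm in}$ lies in $[0,\beta M]$. For a lossless mode all four end points are reached by a choice of the phase of $E$, and the worst elastic mode scatters into this mode only. Hence stability is guaranteed if and only if, for the optics of each higher mode and for all $\Omega>0$,
\begin{equation}\label{cond}
w(\Omega)\Big(K_--\frac1{K_+}\Big)\le1\quad\text{(end mirror)},\qquad
w(\Omega)\,M_-\le1\quad\text{(input mirror)}.
\end{equation}
The subscripts $-$ and $+$ denote the values at the frequencies $-\Omega$ (Stokes) and $+\Omega$ (anti-Stokes). Note that $wK_-\le1$ is sufficient for both conditions, at any $T$.

If only an upper bound on $Q_m\Lambda$ is known, then
\begin{equation}\label{wl}
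w(\Omega)=w_l\,\frac{\omega_l^2}{\Omega^2}\quad(\Omega\ge\omega_l),\qquad
W=w_l\,\frac{mc\,\omega_l^2}{2kQ_m\Lambda},
\end{equation}
and $w=0$ below $\omega_l$. We denote by $w_*$ the supremum of the values $w_l$ for which some passive optics guarantees stability.

\section{The role of one additional mirror}\label{s3}

The power recycling mirror lowers the threshold because it returns the Stokes wave to the arm. A mirror with the opposite phase can instead make the input mirror transparent, so that the Stokes wave escapes after one round trip. This must not happen to the main mode.

We therefore place an ideal mode sorter behind each input mirror (a lossless transformation of the kind considered in \cite{morizur}). It passes the main mode, with its signal sidebands, to the existing recycling optics. It sends all other modes to an additional mirror at the distance $l$, and the light transmitted by this mirror is absorbed. We choose the amplitude reflectivity of this mirror as
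\begin{equation}\label{rho}
\rho=e^{-\gamma_e\tau_l},\qquad \gamma_e=\max(\gamma,\omega_l).
\end{equation}
For $g\ge1$ its transmittance is simply $T$. The short cavity formed by the two mirrors is tuned to the frequency $\omega_0-\omega_l$ for all higher modes.

In Appendix \ref{aB} we show, for any $T$ and $l$, that
\begin{equation}\label{Kone}
K(\Omega)\le\frac{(\gamma_e+|\Omega+\omega_l|)^2}{\gamma\gamma_e}.
\end{equation}
For $\omega_m\ge\omega_l$ we have $\gamma_e+\omega_m-\omega_l\le\gamma_e\omega_m/\omega_l$, so that $w(\omega_m)K_-\le w_l\gamma_e/\gamma$. Thus this scheme guarantees stability for
\begin{equation}\label{one}
w_l\le\min(1,g).
\end{equation}
The result needs no knowledge of the individual elastic frequencies, the mirror curvatures or the diffraction losses. Appendix \ref{aB} also derives it from the exact characteristic equation, with a relative correction of order $1/Q_m$.

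For LIGO-II parameters (Appendix \ref{aF}) and $l=10$~m we have $g\simeq1.3$, so the threshold (\ref{one}) is $w_l=1$. It is $2.7\times10^4$ times higher than the threshold (\ref{old}) of ultimate resonance, and $400$ times higher than that of the more probable partial resonance.

\section{The best passive recycling}\label{s4}

More complicated optics can gain rather little, for two different reasons.

The first is a conflict between the two mirrors. By (\ref{cond}), the input mirror requires $M_-\le1/w$. Then (\ref{KM}) gives $K_-\ge w$. Since $K_+\ge1$, the condition for the end mirror implies $w(w-1)\le1$, that is,
\begin{equation}\label{ceil}
w\le w_g=\frac{1+\sqrt5}{2}\simeq1.618 .
\end{equation}
This ceiling holds at each frequency, for every $l$.

The second is the finite band in which the input mirror can be made transparent. From (\ref{Z}) we obtain the Bode and Bode-Fano inequalities (Appendix \ref{aC})
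\begin{equation}\label{bode}
\int_{-\infty}^{\infty}\frac{d\Omega}{M}\le\pi\gamma,\qquad
\int_{-\infty}^{\infty}\ln\frac1{|F|}\,d\Omega\le2\pi\gamma .
\end{equation}
The first one, together with (\ref{cond}), gives $\int w\,d\Omega\le\pi\gamma$, or $w_l\le\pi g$.

The second one leads to an exact criterion. Let $w(\Omega)\le1/\sqrt2$ be any piecewise continuous function that falls off at least as fast as $\Omega^{-2}$. We prove in Appendix \ref{aC} that \emph{passive optics guaranteeing stability exists if}
\begin{equation}\label{crit}
\int_0^\infty\artanh w(\Omega)\,d\Omega<\pi\gamma,
\end{equation}
\emph{and does not exist if the inequality is reversed}. The existence part holds whenever $\sup w<1$. The criterion allows for frequency dependent dampers, and for partial knowledge of the elastic spectrum, since one may put $w=0$ where there are no modes.

For the profile (\ref{wl}), the integral in (\ref{crit}) equals $\omega_l\Phi(w_l)$. Termwise integration gives
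\begin{equation}\label{Phi}
\Phi(w)=\sum_{j=0}^\infty\frac{w^{2j+1}}{(2j+1)(4j+1)}
=\sqrt w\,\big(\artanh\sqrt w+\arctan\sqrt w\big)-\artanh w .
\end{equation}
In particular, $\Phi(1/\sqrt2)\simeq0.7360$, which is slightly above $0.234\,\pi$, and $\Phi(1)\simeq1.132$.

In the opposite case $g\ge7$, the ceiling (\ref{ceil}) is attained. It is sufficient to give the recycling optics one more resonance:
\begin{equation}\label{gold}
Z_1(p)=\frac{w_g}{2}-i\Big(\alpha+\frac ig\Big)\frac{\omega_l-p}{\omega_l+p},\qquad
\alpha=\frac12\Big(1-\frac1{w_g}\Big).
\end{equation}
Both conditions (\ref{cond}) for this optics are verified in Appendix \ref{aD}.

Collecting these results, we obtain the highest guaranteed threshold:
\begin{equation}\label{main}
\boxed{\;
\begin{aligned}
&w_*=\Phi^{-1}(\pi g) &&\text{for } g\le0.234,\\
&w_*=(1+\sqrt5)/2 &&\text{for } g\ge7,\\
&\Phi^{-1}(\pi g)\le w_*\le\min(\pi g,\,w_g)\quad&&\text{for all } g.
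\end{aligned}\;}
\end{equation}
In the last line we put $\Phi^{-1}(v)=1$ for $v\ge\Phi(1)$. The two bounds in that line differ by a factor of at most $w_g$. We have not found the exact value for $0.234<g<7$. Comparison with (\ref{one}) shows that one additional mirror is within a factor of $\pi$ of the optimum for every $g$, and within a factor of $1.62$ for $g\ge1$.

For LIGO-II parameters the estimates are as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
 & $w_l$ & \ $W\Lambda$, no dampers\ & \ allowed $Q_m\Lambda$ at $830$ kW\\
\hline
Power recycling, ultimate resonance & $3.6\times10^{-5}$ & $0.31$ W & $31$\\
Power recycling, partial resonance & $2.5\times10^{-3}$ & $21$ W & $2.1\times10^3$\\
One additional mirror, $l=10$ m & $1$ & $8.5$ kW & $8.5\times10^5$\\
Optimal optics, $l\le1.9$ m & $1.618$ & $13.7$ kW & $1.4\times10^6$\\
\hline
\end{tabular}
\end{center}
Thus for $\Lambda\sim1$ no passive recycling can guarantee the planned power with undamped mirrors. One additional mirror does guarantee it if dampers keep $Q_m\Lambda$ below $8.5\times10^5$ for all modes.

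\section{Anti-Stokes modes in given arms}\label{s5}

So far the detunings were unknown. One may hope that optics designed for exactly known $L$ and $\theta$ could compensate the Stokes modes completely. This is not so.

Consider an elastic mode of the end mirror that scatters light into a lossless mode with $|\cos\theta|<1$. Let $I$ be any interval of positive frequencies whose length $|I|$ exceeds
\begin{equation}\label{I0}
I_0=\frac{\pi c}{L}+\frac{\pi\gamma}{1-|\cos\theta|}.
\end{equation}
We prove in Appendix \ref{aE} that for any passive recycling optics
\begin{equation}\label{nogo}
\max_{\Omega\in I}\big[P(-\Omega)-P(\Omega)\big]\ge\big(1-|\cos\theta|\big)\Big(1-\frac{I_0}{|I|}\Big)>0 .
\end{equation}
Here the optics may even mix the transverse modes. Indeed, only one mode is excited and acts back on the mirror, so all the others can be counted as a part of its recycling optics.

Hence every interval longer than $I_0$ contains frequencies at which such an elastic mode becomes unstable at a finite power. This is a rigorous form of the expectation of \cite{bsv2}, valid for every passive recycling scheme. It concerns the optical response, and does not assert that a particular mirror has a mode at these frequencies. The excluded values $\theta=0$ and $\theta=\pi$ correspond to resonances placed symmetrically about the main mode, as in \cite{kells}.

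\section{Conclusion}

The low threshold (\ref{old}) is not an unavoidable price of recycling. Passive optics acting on the higher modes can raise it to $w\sim\min(1,g)$ for all detunings at once, and (\ref{main}) gives the limit. The following points remain to be studied before this can be used in an antenna.
\begin{enumerate}
\item We have assumed an ideal mode sorter. Its losses, its cross-talk with the main mode and its own elastic modes require a separate analysis.
\item The short cavity must be tuned for all relevant transverse modes. A round trip phase error $\varepsilon$ adds at most $|\varepsilon|/\tau_l$ to $|\Omega+\omega_l|$ in (\ref{Kone}). It therefore lowers the threshold (\ref{one}) by a factor of at most $(1+2|\varepsilon|/T_e)^2$, where $T_e\simeq2\gamma_e\tau_l$ is the transmittance of the additional mirror. The tolerance is a few milliradians, which is demanding in the presence of thermal lenses.
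\item Light scattered into the higher modes by static defects of the mirrors is extracted too. This increases the losses of the main mode.
\item Our upper bounds do not apply to active feedback or to modulated optics. Dampers and the shape of the mirrors enter them through $Q_m$ and through the assumption that a low-loss higher mode exists.
\end{enumerate}

\appendix

\section{Fields in the interferometer}\label{aA}

In this Appendix we derive (\ref{R}), (\ref{H}) and (\ref{Z}). The amplitudes are normalized so that their squared moduli are powers.

\subsection{Recycling optics}

Let $s(p)$ be the reflection coefficient of the recycling optics at the distance $l$. Passivity means that $s$ is analytic and $|s|\le1$ for $\Rea p>0$. We take it to be continuous up to the imaginary axis, with $|s|<1$ there. With $\sigma=se^{-p\tau_l}$ we have
\begin{equation}\label{Fs}
F=\frac{r+\sigma}{1+r\sigma},\qquad Z=\frac1{t_0}\,\frac{1+\sigma}{1-\sigma},\qquad
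t_0=\frac{1-r}{1+r}=\tanh\frac{\gamma\tau_l}2 .
\end{equation}
Since $|\sigma(y)|\le e^{-y\tau_l}$ for real $y>0$,
\begin{equation}\label{Zineq}
\Rea Z(y)\ge\frac{\tanh(y\tau_l/2)}{\tanh(\gamma\tau_l/2)}\ \longrightarrow\ \frac y\gamma\qquad(\tau_l\to0).
\end{equation}
By the Herglotz representation, a function with $\Rea Z\ge0$ in the right half-plane and $\Rea Z(y)\ge y/\gamma$ has the form (\ref{Z}). Conversely, for a given $Z_1$ take the passive optics $s=(t_0Z_1-1)/(t_0Z_1+1)$. Then
\[
Z=\frac{Z_1+t_0^{-1}\tanh(p\tau_l/2)}{1+t_0Z_1\tanh(p\tau_l/2)}\ \longrightarrow\ Z_1+\frac p\gamma .
\]

\subsection{End mirror}

Let $xu_z$ be the displacement of the surface, positive when it lengthens the arm. It scatters into the mode $n$ the wave $j=2ik\sqrt W\,b_nx$, where $b_n=\int f_0f_nu_z\,d\vec r_\perp$. The incident and outgoing waves obey $a_o=a_i+j$ and $a_i=EFa_o$. Therefore $a_i+a_o=H^{\rm end}j$. The variation of the light pressure gives the force $(\sqrt W/c)\sum_nb_n(a_i+a_o)+{\rm c.c.}$

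\subsection{Input mirror}

Let $d_i$ and $d_o$ be the waves on the outer side, and let $\kappa=\sqrt{t_0}$. For the main field, both inner waves equal $\sqrt W$ and both outer waves equal $\kappa\sqrt W$. The displacement shifts the phases of the inner and outer reflections in opposite directions. For the scattered field this gives
\[
a_o=ra_i+\sqrt T\,d_i+rj,\qquad d_o=\sqrt T\,a_i-rd_i+r\kappa j,\qquad a_i=Ea_o,\qquad d_i=\sigma d_o .
\]
The first two equations imply $d_i+d_o=\kappa(a_i+a_o)$. Thus the pressure from outside replaces $a_i+a_o$ in the force by $(1-\kappa^2)(a_i+a_o)$. Eliminating the outer waves, we find
\[
a_o=Fa_i+\frac{r(1+F)}{1+r}\,j,\qquad (1-\kappa^2)(a_i+a_o)=H^{\rm in}j .
\]

\subsection{Equation for elastic oscillations}

Put $\bar H(p)=H(p^*)^*$. For either mirror, the characteristic equation is
\begin{equation}\label{char}
p^2+\frac{\omega_m}{Q_m}\,p+\omega_m^2=\frac{2ikW}{mc}\sum_n\Lambda_n\big[H_n(p)-\bar H_n(p)\big].
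\end{equation}
In the tuned interferometer $H_0$ is real for real $p$, so the term $n=0$ vanishes. The imaginary part of (\ref{char}) at $p=-i\omega_m$ shows that the relaxation rate of the elastic mode is multiplied by $1-{\cal R}$, with ${\cal R}$ given by (\ref{R}).

\section{Threshold with one additional mirror}\label{aB}

Here $\sigma=-\rho e^{i\Delta\tau_l}$, where $\Delta=\Omega+\omega_l$ and $\rho\le r$. From (\ref{Fs}),
\[
\sqrt K=\frac{|1+r\sigma|+|r+\sigma|}{\sqrt{(1-r^2)(1-\rho^2)}}.
\]
The squares of the two terms in the numerator are $(1-r\rho)^2+4r\rho\sin^2(\Delta\tau_l/2)$ and $(r-\rho)^2+4r\rho\sin^2(\Delta\tau_l/2)$. Hence the numerator does not exceed $(1+r)(1-\rho)+4\sqrt{r\rho}\,|\sin(\Delta\tau_l/2)|$, and
\[
\sqrt K\le\sqrt{\frac{\tanh(\gamma_e\tau_l/2)}{\tanh(\gamma\tau_l/2)}}
+\frac{2|\sin(\Delta\tau_l/2)|}{\sqrt{\sinh\gamma\tau_l\,\sinh\gamma_e\tau_l}}
\le\sqrt{\frac{\gamma_e}{\gamma}}+\frac{|\Delta|}{\sqrt{\gamma\gamma_e}} .
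\]
We used $\gamma_e\ge\gamma$ and the concavity of $\tanh$. This proves (\ref{Kone}).

Now consider the exact equation (\ref{char}). For $n\ne0$ both functions (\ref{H}) are analytic and bounded in the right half-plane, and $|H_n|\le K$ on the imaginary axis. As $W$ grows from zero, an instability can therefore appear only through a root $p=-i\Omega$. The roots come in conjugate pairs, so we may take $\Omega\ge0$. Let $w_l\le\gamma/\gamma_e$. The real part of (\ref{char}) and (\ref{Kone}) give
\[
|\Omega^2-\omega_m^2|\le\frac{w_l\omega_l^2}{Q_m}(K_-+K_+)\le\frac2{Q_m}(2\omega_l+\Omega)^2 .
\]
Hence $\Omega=\omega_m[1+O(1/Q_m)]$, uniformly in all other parameters. The imaginary part gives
\[
\Omega\,\omega_m\le w_l\omega_l^2K_-\le w_l\,\frac{\gamma_e}{\gamma}\,\omega_m^2\,[1+O(1/Q_m)].
\]
Thus no root crosses the axis before $w_l$ reaches $\min(1,g)\,[1-O(1/Q_m)]$.

\section{Integral inequalities and the criterion (\ref{crit})}\label{aC}

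A non-negative superharmonic function $U$ in the right half-plane obeys the Poisson inequality
\begin{equation}\label{pois}
\int_{-\infty}^{\infty}U(-i\Omega)\,\frac{y^2}{\Omega^2+y^2}\,d\Omega\le\pi y\,U(y),\qquad y>0 .
\end{equation}
For $U=\Rea(1/Z)$, (\ref{Zineq}) gives $U(y)\le\gamma/y$. For $U=-\ln|F|$ and $y>\gamma$ it gives
\[
U(y)\le\ln\frac{|Z|+1}{|Z|-1}\le\ln\frac{y+\gamma}{y-\gamma}.
\]
Letting $y\to\infty$ in (\ref{pois}), we obtain (\ref{bode}).

\emph{Necessity.} Let $X=-\ln|F|$, $u=1/K_-=\tanh(X_-/2)$ and $v=1/K_+=\tanh(X_+/2)$. The condition (\ref{cond}) for the end mirror reads $u\ge w/(1+wv)$. Therefore
\[
\tanh\frac{X_-+X_+}{2}=\frac{u+v}{1+uv}\ge\frac{w+v+wv^2}{1+2wv}
=w+\frac{v\,(1-2w^2+wv)}{1+2wv}\ge w
\]
for $w\le1/\sqrt2$. Thus $X_-+X_+\ge2\artanh w$. Integrating over $\Omega>0$ and using (\ref{bode}), we find $\int\artanh w\,d\Omega\le\pi\gamma$.

\emph{Sufficiency.} If (\ref{crit}) holds and $\sup w<1$, we can choose a smooth function $X(\Omega)>0$ on the whole axis such that $X(-\Omega)\ge2\artanh w(\Omega)$ for $\Omega>0$ and $\int X\,d\Omega=2\pi\gamma$. Put
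\[
F(p)=\exp\Big[-\frac1\pi\int_{-\infty}^\infty\frac{X(\Omega)\,d\Omega}{p+i\Omega}\Big].
\]
Then $|F|<1$ in the right half-plane, and $|F(-i\Omega)|=e^{-X(\Omega)}$. For large real $y$ we have $F(y)=1-2\gamma/y+o(1/y)$, so that $Z(y)/y\to1/\gamma$. By the Herglotz representation, $Z$ has the form (\ref{Z}). Finally $K_-=\coth(X_-/2)\le1/w$, which gives both conditions (\ref{cond}).

If (\ref{cond}) holds for some $w_l$, it holds for all smaller values. For $\pi g<\Phi(1/\sqrt2)$ the value $w_l=1/\sqrt2$ is excluded by the necessity part, and so are all larger values. This gives the first line of (\ref{main}).

\section{Optics attaining the ceiling}\label{aD}

Let $h=1/g\le1/7$ and $\mu=w_g/2$. Note that $\mu+\alpha=1$, $\mu-\alpha=1/w_g$ and $\alpha<0.191$. The function $\Theta=-i(\omega_l-p)/(\omega_l+p)$ has $|\Theta|\le1$ in the right half-plane, and $|\alpha+ih|<0.239<\mu$. Hence the optics (\ref{gold}) is passive.

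For $\xi=\Omega/\omega_l\ge1$ we put
\[
C=\frac{2\xi}{\xi^2+1},\qquad S=\frac{\xi^2-1}{\xi^2+1},\qquad D=\xi^2-1 .
\]
Then $\Theta_\pm=\pm C+iS$, and
\[
1-C\le S^2\le\tfrac12DS,\qquad S=\tfrac12D(1-S),\qquad S^2\xi^2\le DS .
\]
For $w=w_g/\xi^2$ we must show that $M_-$ and $K_--1/K_+$ do not exceed $(1+D)/w_g$, where $1/w_g>0.618$.

At the Stokes frequency, (\ref{Z}) and (\ref{gold}) give $Z_-=\eta+i\nu$ with
\[
\eta=\mu-\alpha C-hS,\qquad \nu=S(\alpha+h\xi).
\]
It follows that
\[
\frac1{w_g}-hS\le\eta\le\frac1{w_g}+\alpha S^2,\qquad 0.475\le\eta\le\mu,\qquad \nu^2\le0.1115\,DS .
\]

\emph{Input mirror.} We have
\[
M_-=\eta+\frac{\nu^2}{\eta}\le\frac1{w_g}+(0.096+0.235)\,DS\le\frac{1+D}{w_g}.
\]

\emph{End mirror.} The identity $K+1/K=(1+|Z|^2)/\Rea Z$ shows that $K_-\ge1/\eta$. It can be rewritten as $(K_--1/\eta)(1-\eta/K_-)=\nu^2/\eta$. In our range $\eta(1-\eta^2)\ge0.279$, and $1/\eta-w_g\le w_ghS/\eta\le0.5\,S$. Therefore
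\[
K_-\le\frac1\eta+\frac{\nu^2}{\eta(1-\eta^2)}\le w_g+0.25\,D(1-S)+0.4\,DS\le w_g+0.4\,D .
\]
At the anti-Stokes frequency, $Z_+-1=(\alpha+ih)(\Theta_+-1)-ih(\xi-1)$. Since $|\Theta_+-1|\le\xi-1\le D/2$,
\[
1-\frac1{K_+}=\frac{2|Z_+-1|}{|Z_++1|+|Z_+-1|}\le|Z_+-1|\le0.2\,D .
\]
Adding the two estimates and using $w_g-1=1/w_g$, we obtain
\[
K_--\frac1{K_+}\le\frac1{w_g}+0.6\,D\le\frac{1+D}{w_g}.
\]

\section{Derivation of the inequality (\ref{nogo})}\label{aE}

Here $P=P^{\rm end}$, and $|E|=1$ on the imaginary axis. The function
\[
J=4\Big[\frac{1+E}{1-E}+Z\Big]^{-1}=\frac{2(1-E)(1-F)}{1-EF}
\]
has $\Rea J\ge0$ in the right half-plane, and $\Rea J(y)\le4\gamma/y$. On the axis $\Rea J=|1-E|^2P$. Thus (\ref{pois}) gives
\begin{equation}\label{J}
\int_0^\infty\big[e_-P(-\Omega)+e_+P(\Omega)\big]\,d\Omega\le4\pi\gamma,\qquad e_\pm=2-2\cos(\theta\pm\Omega\tau).
\end{equation}

We also need a lower bound on the integral of $P$. We use Selberg's minorant \cite{vaaler}. For any interval of length $|I|$ there is a real integrable function $\chi(\Omega)$ that does not exceed the indicator function of the interval, has Fourier transform supported in $[-\tau,\tau]$, and has the integral $|I|-2\pi/\tau$.

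At $p=\epsilon-i\Omega$ with $\epsilon>0$, the function $H^{\rm end}-1=2EF/(1-EF)$ equals $e^{i\Omega\tau}$ times a bounded analytic function in the upper half-plane of $\Omega$. The product $\chi e^{i\Omega\tau}$ belongs to the Hardy class $H^1$ there. Hence $\int\chi\,(H^{\rm end}-1)\,d\Omega=0$. We apply this to the interval $-I$, use $\Rea H^{\rm end}\ge0$, and let $\epsilon\to0$. The result is
\begin{equation}\label{mass}
\int_IP(-\Omega)\,d\Omega\ge|I|-\frac{2\pi}\tau .
\end{equation}

Let $G$ be the larger of zero and the left-hand side of (\ref{nogo}). We have $e_\pm\le4$ and
\[
e_-+e_+=4-4\cos\theta\cos\Omega\tau\ge4(1-|\cos\theta|).
\]
From (\ref{mass}) and (\ref{J}),
\[
4(1-|\cos\theta|)\Big(|I|-\frac{2\pi}\tau\Big)
\le\int_I\big\{e_-P(-\Omega)+e_+[P(\Omega)+G]\big\}\,d\Omega\le4\pi\gamma+4|I|\,G .
\]
For $|I|>I_0$ this forces $G>0$ and gives (\ref{nogo}).

\section{Numerical parameters}\label{aF}

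To allow a direct comparison, we take the LIGO-II parameters from \cite{bsv2}:
\[
\begin{array}{llll}
\omega_0=2\times10^{15}\ {\rm s}^{-1},\quad & L=4\ {\rm km},\quad & T=5\times10^{-3},\quad & T_{pr}=6\times10^{-2},\\
m=40\ {\rm kg}, & W=830\ {\rm kW}, & 1/Q_m=1.2\times10^{-8},\quad & \omega_l=2.8\times10^4\ {\rm s}^{-1}.
\end{array}
\]
For $l=10$~m they give $\gamma\simeq3.75\times10^4\ {\rm s}^{-1}$ and $g\simeq1.3$. The condition $g\ge7$ is satisfied for $l\le1.9$~m. The power in (\ref{wl}) is $W\simeq8.5\ {\rm kW}\times w_l/\Lambda$.

\end{document}
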